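\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\Problem}[4]{\begin{center}\begin{tabularx}{.95\textwidth}{lX}
\multicolumn{2}{l}{\textsc{#1}}\\ \textbf{Input:}&#2\\
\textbf{Parameter:}&#3\\ \textbf{Question:}&#4\end{tabularx}\end{center}}

\title{Tight Lower Bounds for Exact Algorithms\\ for Tensor Rank and Binary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tensor Rank asks whether a three-dimensional array is a sum of $r$ tensors of rank one. Over finite fields, $\mathbb R$ and $\mathbb C$, it can be decided in time $2^{\Oh(r^2)}$ up to polynomial factors. H{\aa}stad's NP-hardness proof [J.~Algorithms'90] and its successors only account for an exponent that is linear in $r$. We show that the quadratic exponent is the right one: the Satisfiability Hypothesis (SH) excludes time $2^{\Oh(r^{2-\eps})}$ for every $\eps>0$. Our hard tensors have only three slices if the field has at least $11$ elements, and at most six slices otherwise. In particular, the rank of $3\times n\times n$ tensors is NP-hard to compute over $\mathbb Q$, $\mathbb R$ and $\mathbb C$, in contrast to the classical case of two slices.

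The same gap exists for Binary Rank, also known as Biclique Partition. We show that the $2^{\Oh(r^2)}$-time algorithm of Chandran, Issac, and Karrenbauer [IPEC'16] cannot be improved to time $2^{\Oh(r^{2-\eps})}$ assuming SH, nor to time $2^{o(r^2)}$ unless cliques of logarithmic size can be found in time $n^{o(\log n)}$. The result for Binary Rank builds on the reusable communication channels that Bringmann, D\"urr, and W\k{e}grzycki introduced for Bin Packing.
\end{abstract}

\section{Introduction}

The rank $R(T)$ of a tensor $T\in\F^{d}\otimes\F^{n_1}\otimes\F^{n_2}$ is the least $r$ such that $T=\sum_{l=1}^r c_l\otimes a_l\otimes b_l$. The tensor consists of $d$ \emph{slices}, each an $n_1\times n_2$ matrix, and its rank is the number of multiplications that a bilinear algorithm needs for the $d$ corresponding bilinear forms. Tensor rank is therefore a central quantity in algebraic complexity. It is also the basis of many methods in data analysis.

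In the \textsc{Tensor Rank} problem we are given $T$ and $r$, and we ask whether $R(T)\le r$. The field $\F$ is fixed. Throughout the paper it is either finite or of characteristic zero, and in the latter case the input is rational. We write $L$ for the input length.

There is a folklore algorithm. Gaussian elimination either rejects the instance or shrinks $T$ to format $r\times r\times r$, which leaves $3r^2$ unknowns. Over a finite field we try all their values (see~\cite{Yang} for refinements). Over $\mathbb R$ and $\mathbb C$ we test whether one polynomial of degree six in $\Oh(r^2)$ real variables has a zero~\cite{Renegar}. In each case the running time is $2^{\Oh(r^2)}L^{\Oh(1)}$.

\subsection{Fine-grained Complexity of Tensor Rank}

H{\aa}stad~\cite{Hastad} proved that \textsc{Tensor Rank} is NP-hard over finite fields and $\mathbb Q$, and Hillar and Lim~\cite{HL} extended this to $\mathbb R$ and $\mathbb C$. Shitov~\cite{Shitov} and Schaefer and \v{S}tefankovi\v{c}~\cite{SS} showed that it is as hard as solving polynomial equations over $\F$. All these reductions increase the rank by at least one for every constraint, so they cannot give an exponent above $\Oh(r)$. The same gap appears in the work of Song, Woodruff, and Zhong~\cite{SWZ} on low-rank approximation, whose algorithm has exponent $r^2$ and whose lower bound has exponent $r^{1-o(1)}$. To the best of our knowledge, it has remained open which of the two exponents is correct.

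The traditional basis for such a question, the Exponential Time Hypothesis (ETH), was recently refuted by OpenAI~\cite{OpenAI} and independently by Anthropic; see~\cite{MIT}. We use the older Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH}, which is consistent with the new algorithms. It says that 3-SAT requires time $2^{N^{1-o(1)}}$. Our first main result determines the exponent of \textsc{Tensor Rank} up to a factor $r^{o(1)}$.

\begin{theorem}\label{thm:tensor}
Assuming SH, \textsc{Tensor Rank} over $\F$ cannot be solved in time $2^{\Oh(r^{2-\eps})}L^{\Oh(1)}$ for any $\eps>0$.
\end{theorem}

This follows from an unconditional reduction. Let $d_\F=2+k$, where $k\ge1$ is the least integer with $|\F|^k\ge10$. Thus $d_\F=3$ if $|\F|\ge11$, and $d_\F\le6$ for every field.

\begin{theorem}\label{thm:reduction}
Given a system of $M$ equations of the forms $xy=z$, $x+y=z$ and $x=c$ with constants $c$, we can compute in polynomial time a tensor $T$ of format $d_\F\times n\times n$ and an integer $r$ such that
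\[ n,\,r\le \sqrt M\cdot2^{\Oh(\log^{2/3}M)},\]
and $R(T)\le r$ if and only if the system has a solution in $\F$.
\end{theorem}

\paragraph{Three Slices}
Over a sufficiently large field, the rank of a tensor with two slices can be read off from its Kronecker normal form, as shown by Grigoriev~\cite{Grigoriev} and JaJa~\cite{JaJa}. Over $\mathbb C$ this gives a polynomial-time algorithm. The hardness proofs above use an unbounded number of slices, and we are not aware of an earlier hardness result for any constant number. Theorem~\ref{thm:reduction} shows that the problem attains its full difficulty at three.

\begin{corollary}\label{cor:three}
Let $|\F|\ge11$. \textsc{Tensor Rank} for tensors of format $3\times n\times n$ is polynomial-time equivalent to solving polynomial equations over $\F$. In particular, it is NP-hard, and it is $\exists\mathbb R$-complete for $\F=\mathbb R$. Assuming SH, it cannot be solved in time $2^{\Oh(n^{2-\eps})}L^{\Oh(1)}$ for any $\eps>0$. For smaller fields, the same holds with six slices.
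\end{corollary}

Such a tensor has only $\Oh(n^2)$ entries. Over finite fields, SH therefore also excludes time $2^{\Oh(L^{1-\eps})}$.

\subsection{Fine-grained Complexity of Binary Rank}

The \emph{binary rank} of a $0/1$ matrix $B$ is the least $r$ such that $B$ is the sum, over the integers, of $r$ $0/1$ matrices of rank one. It equals the number of bicliques needed to partition the edges of the corresponding bipartite graph, and its logarithm is the unambiguous communication complexity of $B$. In the \textsc{Binary Rank} problem we ask whether it is at most $r$.

The problem is NP-hard~\cite{JR}. Chandran, Issac, and Karrenbauer~\cite{CIK} solved it in time $2^{\Oh(r^2)}L^{\Oh(1)}$, and this is still the bound reported in the recent survey~\cite{Parnas}. We know of no earlier lower bound with a superlinear exponent. Our second main result gives a quadratic one.

\begin{theorem}\label{thm:binary}
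\begin{enumerate}
\item[(a)] Assuming SH, \textsc{Binary Rank} cannot be solved in time $2^{\Oh(r^{2-\eps})}L^{\Oh(1)}$ for any $\eps>0$.
\item[(b)] If \textsc{Binary Rank} can be solved in time $2^{o(r^2)}L^{\Oh(1)}$, then for all $k\le\log n$ we can decide in time $n^{o(\log n)}$ whether an $n$-vertex graph has a $k$-clique.
\end{enumerate}
\end{theorem}

Table~\ref{tab:results} lists our lower bounds next to the known algorithms.

\begin{table}[t]
\centering
\begin{tabular}{lllll}
\toprule
Problem & Upper Bound & Our Result & Assumption & \\
\midrule
\textsc{Tensor Rank} & $2^{\Oh(r^2)}$ & no $2^{\Oh(r^{2-\eps})}$ & SH & Theorem~\ref{thm:tensor}\\
\quad format $d_\F\times n\times n$ & $2^{\Oh(n^2)}$ & no $2^{\Oh(n^{2-\eps})}$ & SH & Corollary~\ref{cor:three}\\
\textsc{Binary Rank} & $2^{\Oh(r^2)}$~\cite{CIK} & no $2^{\Oh(r^{2-\eps})}$ & SH & Theorem~\ref{thm:binary}(a)\\
\textsc{Binary Rank} & $2^{\Oh(r^2)}$~\cite{CIK} & no $2^{o(r^2)}$ & $\log n$-Clique & Theorem~\ref{thm:binary}(b)\\
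\bottomrule
\end{tabular}
\caption{Upper and lower bounds, without polynomial factors. The upper bounds for \textsc{Tensor Rank} hold over finite fields, $\mathbb R$ and $\mathbb C$.}
\label{tab:results}
\end{table}

\section{Technical Overview}

Our starting point for \textsc{Binary Rank} is the reduction from 3-SAT to Bin Packing of Bringmann, D\"urr, and W\k{e}grzycki~\cite{BDW}. They spread $N$ constraints over $k$ bins. Two bins agree on a shared variable through a \emph{communication channel}, with the help of dummy items that fit into either bin. The decisive point is that pairs of bins which do not interfere can use the same channel. A greedy edge colouring then shows that $\Oh(N/k)$ channels suffice.

In Bin Packing the channels are bits of the item sizes. In a rank problem we can make both a bin and a channel cost $\Oh(1)$ in the rank. The total is then $\Oh(k+N/k)$, which is $\Oh(\sqrt N)$ for $k=\sqrt N$. This is the source of our quadratic exponent for \textsc{Binary Rank}. Our reduction for \textsc{Tensor Rank} can be described in similar terms.

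\subsection{SH-hardness of Tensor Rank}

\paragraph{Channels in a Matrix Product}
We store $n^{2-o(1)}$ unknown scalars in one $n\times n$ matrix. In a product $Z_{il}=\sum_jX_{ij}Y_{jl}$, we regard row $i$ and column $l$ as bins that communicate over channel $j$. Several pairs $(i,l)$ may share a channel, but disjointness is no longer enough to prevent interference: they must form an \emph{induced} matching. The construction of Ruzsa and Szemer\'edi~\cite{RS} from Behrend sets~\cite{Behrend} accommodates $n^{2-o(1)}$ pairs on $n$ channels. Induced matchings were used for shared channels by Birk, Linial, and Meshulam~\cite{BLM}, and the fact that one matrix product contains $n^{2-o(1)}$ independent scalar products goes back to Strassen~\cite{Strassen}.

We also need to move the scalars to the right positions using few matrix operations. To this end we take a Kronecker power of a small channel assignment, so that the moves can be made one digit at a time. The copies of each variable are connected by a second edge colouring, applied recursively as in a Bene\v{s} network~\cite{Benes}. Altogether, $M$ scalar equations become $M^{o(1)}$ equations in matrices of order $M^{1/2+o(1)}$.

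\paragraph{Three Slices}
We merge these into six matrix equations. In the spirit of von Staudt's constructions, we then express the equations by containments of subspaces, and obtain a low-rank completion problem with a fixed pattern of $11\times11$ blocks.

Known reductions from completion to tensor rank~\cite{Derksen,Shitov} pay one slice and one unit of rank for every unknown \emph{entry}, which we cannot afford. We pay $\Oh(1)$ for every \emph{row and column} instead. We assign a line of the projective plane to each row and a point to each column, so that an entry is known exactly when its point lies on its line. A tensor with three slices then simulates the completion problem.

\subsection{SH-hardness of Binary Rank}

Here we use the dummy items of~\cite{BDW} directly. The variables are arranged in a grid. Each row of the grid has a pair of bins and each column has a channel. The value of a variable is the bin that receives its dummy item, and a clause is an item that fits only into the bin of a true literal. The remaining work is to build a matrix in which every small decomposition behaves like such a packing.

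\subsection{Organisation of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:pack} turns scalar equations into matrix equations, and Section~\ref{sec:tensor} turns these into a tensor. Section~\ref{sec:binary} treats \textsc{Binary Rank} and can be read independently.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $e_i$ for unit vectors, $E_{ij}$ for matrix units, and $x\odot y$ for the entrywise product of vectors. Logarithms are binary.

\paragraph{Hardness Assumptions}
SH is equivalent to each of the following statements~\cite{MIT}, where $N$ is the number of variables and $M$ is the number of clauses: for every $\eps>0$, 3-SAT cannot be solved in time $2^{\Oh((N+M)^{1-\eps})}$; and for every $\eps>0$, 3-SAT cannot be solved in time $2^{\Oh(N^{1-\eps})}$.

\paragraph{Systems of Equations}
A \emph{system of order $n$} has unknowns in $\F^{n\times n}$ and equations of the forms $X_aX_b=X_c$, $X_a+X_b=X_c$ and $X_a=K$, where $K$ is a constant matrix. Each of them can be written as
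\[\alpha X_aX_b+\beta X_a+\beta'X_b+\gamma X_c=K\]
with scalars $\alpha,\beta,\beta',\gamma$; for the third form we take $a=b=c$.

For a system with $s$ equations, let $O=[s]\times\Z_3$ be the set of \emph{occurrences}, where $(e,0)$, $(e,1)$ and $(e,2)$ stand for the positions $a$, $b$ and $c$ in equation $e$. Let $\sigma(e,j)=(e,j+1)$. Let $\pi$ be a permutation of $O$ with one cycle through the occurrences of each unknown. We attach the coefficients and the right-hand side of equation $e$ to $(e,0)$, and zeros to $(e,1)$ and $(e,2)$. The system is solvable if and only if there are matrices $(X_i)_{i\in O}$ with
\begin{equation}\label{eq:occ}
X_i=X_{\pi(i)}\quad\text{and}\quad
\alpha_iX_iX_{\sigma(i)}+\beta_iX_i+\beta'_iX_{\sigma(i)}+\gamma_iX_{\sigma^2(i)}=K_i
\qquad\text{for all } i\in O.
\end{equation}

We need two classical tools. In the second, the slices may be taken in any one of the three directions.

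\begin{lemma}[Behrend~\cite{Behrend}]\label{lem:behrend}
For every $b\ge2$ we can compute in time $b^{\Oh(1)}$ a set $S\subseteq[b]$ of size $b\cdot2^{-\Oh(\sqrt{\log b})}$ in which $a+a'=2a''$ implies $a=a'=a''$.
\end{lemma}

\begin{lemma}[Substitution~\cite{HK,Hastad}]\label{lem:subst}
Let $T$ have slices $U_1,\dots,U_s,A_1,\dots,A_k$, where the $U_i$ are linearly independent and have rank one. Then $R(T)-s$ is the least rank of a tensor with slices $A'_1,\dots,A'_k$ such that $A'_j\in A_j+\operatorname{span}(U_1,\dots,U_s)$ for all $j$.
\end{lemma}
\begin{proof}
The rank of a tensor is the least number of rank-one matrices whose span contains its slices. Adding $U_1,\dots,U_s$ to such a family for $A'_1,\dots,A'_k$ gives one for $T$. Conversely, take a family of size $R(T)$ for $T$. By the exchange lemma we may assume that it contains $U_1,\dots,U_s$. Subtracting from each $A_j$ its components along the $U_i$ leaves slices in the span of the other $R(T)-s$ matrices.
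\end{proof}

\section{From Scalar Equations to Few Matrix Equations}\label{sec:pack}

We begin with the two channel assignments, one for multiplying and one for routing.

\begin{lemma}\label{lem:channels}
Let $b\ge2$ and $w=3b$. In time $b^{\Oh(1)}$ we can compute an integer $h$ with $b\le h\le w^2$ and $h\ge w^2\,2^{-\Oh(\sqrt{\log w})}$, and linear maps $\phi,\phi'\colon\F^h\to\F^{w\times w}$ and $\psi\colon\F^{w\times w}\to\F^h$, such that
\[\psi\big(\phi(x)\,\phi'(y)\big)=x\odot y\qquad\text{for all }x,y\in\F^h.\]
\end{lemma}
\begin{proof}
Take $S$ from Lemma~\ref{lem:behrend} and index the $h=b|S|$ coordinates by pairs $(i,a)\in[b]\times S$. The pair $(i,a)$ connects row $i$ to column $i+2a$ over channel $i+a$. That is, we set
\[\phi(e_{i,a})=E_{i,\,i+a},\qquad \phi'(e_{i,a})=E_{i+a,\,i+2a},\qquad \psi(Z)_{i,a}=Z_{i,\,i+2a}.\]
The product $x_{i,a}\,y_{i',a'}$ contributes to coordinate $(i'',a'')$ of $\psi(\phi(x)\phi'(y))$ exactly if
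\[i=i'',\qquad i+a=i'+a',\qquad i'+2a'=i''+2a''.\]
These equations imply $a+a'=2a''$. Hence they hold if and only if the three pairs coincide.
\end{proof}

The map $\phi^-(Z)=\psi(Z\,\phi'(\mathbf 1))$, where $\mathbf 1$ is the all-ones vector, is a left inverse of $\phi$.

\begin{lemma}[Bene\v{s} routing]\label{lem:benes}
Every permutation $\rho$ of $\Z_h^D$ is a product of $2D-1$ permutations that change only digit $1,2,\dots,D,\dots,2,1$, respectively. They can be computed in time polynomial in $h^D$.
\end{lemma}
\begin{proof}
The case $D=1$ is trivial. For $D>1$, write points as $(a,z)$ with $z\in\Z_h^{D-1}$. Form a bipartite multigraph on two copies of $\Z_h^{D-1}$, with an edge $zz'$ for each point $(a,z)$, where $\rho(a,z)=(a',z')$. This multigraph is $h$-regular, so by K\H{o}nig's theorem we can colour its edges properly with the elements of $\Z_h$. A point whose edge has colour $c$ uses channel $c$ and travels along
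\[(a,z)\mapsto(c,z)\mapsto(c,z')\mapsto(a',z').\]
As the colouring is proper, all three steps are permutations. The outer steps change only the first digit. The middle step applies a permutation of $\Z_h^{D-1}$ for each fixed $c$. We decompose these by induction and run them in parallel.
\end{proof}

\begin{lemma}\label{lem:pack}
A system of order $1$ with $M$ equations can be transformed in polynomial time into an equivalent system of order $\sqrt M\cdot2^{\Oh(\log^{2/3}M)}$ with $2^{\Oh(\log^{2/3}M)}$ equations.
\end{lemma}
\begin{proof}
We may assume $M\ge2$. Apply Lemma~\ref{lem:channels} with $b=2^{\lceil\log^{2/3}M\rceil}$. Let $D$ be the least integer with $h^D\ge3M$, and let $n=w^D$. We identify the coordinates of $\F^h$ with $\Z_h$, and $\F^{n\times n}$ with $(\F^{w\times w})^{\otimes D}$ via the Kronecker product. A vector $x$ indexed by $\Z_h^D$ is stored as the matrix $\widehat x=\phi^{\otimes D}(x)$. This encoding is linear and injective.

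\paragraph{Operations}
The \emph{cost} of an operation is the number of additions and multiplications of $n\times n$ matrices that it needs, where constant matrices may be used.

\emph{Maps on one factor.} A linear map $\F^{w\times w}\to\F^{w\times w}$ is a linear combination of the $w^4$ maps $Z\mapsto E_{pp'}ZE_{q'q}$. Tensoring the matrix units with identities, we can apply it to any one of the $D$ factors at cost $\Oh(w^4)$. Applying it to all factors costs $\Oh(Dw^4)$.

\emph{Entrywise products.} We have
\[\widehat{x\odot y}=(\phi\psi)^{\otimes D}\Big(\widehat x\cdot(\phi'\phi^-)^{\otimes D}(\widehat y)\Big).\]
Indeed, both sides are bilinear, and they agree on elementary tensors by Lemma~\ref{lem:channels}. So this operation costs $\Oh(Dw^4)$.

\emph{Permutations.} Let $\rho$ be a permutation of $\Z_h^D$ that changes only digit $\ell$. Then
\[x\circ\rho=\sum_{a\in\Z_h}\mu_a\odot x^{(a)},\]
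where $x^{(a)}(z)=x(z+ae_\ell)$, and $\mu_a$ is the constant $0/1$ vector with $\mu_a(z)=1$ exactly if $\rho(z)=z+ae_\ell$. The encoding of $x^{(a)}$ arises from $\widehat x$ by applying $\phi\,\tau_a\,\phi^-$ to factor $\ell$, where $\tau_a$ is the cyclic shift by $a$ on $\F^h$. So we obtain $\widehat{x\circ\rho}$ at cost $\Oh(hDw^4)$. By Lemma~\ref{lem:benes} and $h\le w^2$, an arbitrary permutation costs $\Oh(D^2w^6)$.

\paragraph{Construction}
Embed the $3M$ occurrences into $\Z_h^D$. Extend $\pi$ and $\sigma$ by fixed points, and extend the coefficients by zeros. Then~\eqref{eq:occ} asks for a vector $x$ with
\begin{equation}\label{eq:vec}
x=x\circ\pi\quad\text{and}\quad
\alpha\odot x\odot(x\circ\sigma)+\beta\odot x+\beta'\odot(x\circ\sigma)+\gamma\odot(x\circ\sigma^2)=K.
\end{equation}
We introduce an unknown matrix $Z$ and require $Z=(\phi\phi^-)^{\otimes D}(Z)$. Using the operations above, we compute from $Z$ the encodings of both sides of the two equations in~\eqref{eq:vec}, and we require them to agree. Every addition, multiplication and constant gets one new unknown and one equation. An equality $X_a=X_c$ is written as $X_a+X_0=X_c$, where $X_0=0$.

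\paragraph{Correctness}
The first requirement holds exactly if $Z=\widehat x$ for some $x$. All other unknowns are determined by $Z$. As the encoding is injective, the remaining requirements hold exactly if $x$ satisfies~\eqref{eq:vec}.

\paragraph{Parameters of the reduction}
We have $\log w=\Oh(\log^{2/3}M)$, and $h\ge b$ gives $D=\Oh(\log^{1/3}M)$. The number of equations is thus $\Oh(D^2w^6)=2^{\Oh(\log^{2/3}M)}$. Since $h^D\le3Mh$,
\[n^2=w^{2D}\le h^D\cdot2^{\Oh(D\sqrt{\log w})}\le M\cdot2^{\Oh(\log^{2/3}M)}.\qedhere\]
\end{proof}

\section{SH-hardness of Tensor Rank}\label{sec:tensor}

We now turn a system of order $n$ with $s$ equations into a tensor whose rank is $\Oh(s^2n)$.

\subsection{Reduction to Six Equations}

Let $E=(I_m\ 0\ 0\ 0)\in\F^{m\times4m}$. We pass through the following problem.

\Problem{Six Equations}
{Matrices $B_e\in\F^{m\times4m}$ and $A_e,C_e\in\F^{k_e\times4m}$ with $k_e\le2m$, for $e\in[6]$.}
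{$m$}
{Is there $X\in\F^{4m\times m}$ with $EX=I_m$ and $(A_eX)(B_eX)=C_eX$ for all $e\in[6]$?}

If $X$ consists of the blocks $I_m,Y_0,Y_1,Y_2$, then the products $AX$ are exactly the expressions $K+K_0Y_0+K_1Y_1+K_2Y_2$ with constant matrices $K,K_0,K_1,K_2$.

\begin{lemma}\label{lem:six}
A system of order $n$ with $s$ equations reduces in polynomial time to \textsc{Six Equations} with $m=9s^2n$.
\end{lemma}
\begin{proof}
We use the form~\eqref{eq:occ} and work with matrices acting on $\F^O\otimes\F^O\otimes\F^n$. For a family $(X_i)_{i\in O}$ and a permutation $\rho$ of $O$, let
\[\langle X_i\rangle=\sum_{i\in O}E_{ii}\otimes I\otimes X_i
\qquad\text{and}\qquad
P_\rho=\sum_{i\in O}E_{i,\rho(i)}\otimes I\otimes I.\]
The map $\langle\cdot\rangle$ is injective and respects sums and products, and $P_\rho\langle X_i\rangle P_\rho^{-1}=\langle X_{\rho(i)}\rangle$.

\paragraph{Construction}
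Fix $i_0\in O$ and the matrix $\Gamma$ of a permutation of $O$ that consists of a single cycle. The first four equations are $Y_0G=GY_0$ for
\[G=I\otimes\Gamma\otimes I,\qquad G=I\otimes E_{i_0i_0}\otimes I,\qquad
G=\sum_{i\in O}E_{ii}\otimes E_{ii}\otimes I,\qquad G=P_\pi.\]
The last two are
\[\begin{pmatrix}Y_1\\Y_2\end{pmatrix}P_\sigma=\begin{pmatrix}P_\sigma Y_0\\P_\sigma Y_1\end{pmatrix}
\quad\text{and}\quad
\big(\langle\alpha_iI\rangle Y_0\big)Y_1=\langle K_i\rangle-\langle\beta_iI\rangle Y_0-\langle\beta'_iI\rangle Y_1-\langle\gamma_iI\rangle Y_2.\]
All six have the required form.

\paragraph{Correctness}
The matrices $\Gamma$ and $E_{i_0i_0}$ generate the algebra $\F^{O\times O}$. So the first two equations hold exactly if $Y_0=\sum_{i,j}E_{ij}\otimes I\otimes X_{ij}$ for some matrices $X_{ij}$. The third then says $(E_{ii}-E_{jj})\otimes X_{ij}=0$ for all $i,j$, which means that $Y_0=\langle X_i\rangle$ with $X_i=X_{ii}$. The fourth says $X_i=X_{\pi(i)}$. The fifth says $Y_1=\langle X_{\sigma(i)}\rangle$ and $Y_2=\langle X_{\sigma^2(i)}\rangle$. Given these, the sixth is the second condition in~\eqref{eq:occ}.
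\end{proof}

\subsection{Reduction to Matrix Completion}

For a matrix $A$ with some unknown entries, let $\mr(A)$ be the least rank of a completion over $\F$. A \emph{star matrix} is a partial matrix with row blocks and column blocks numbered $0,\dots,10$. Its blocks $(0,e)$, $(e,0)$ and $(e,e)$ are known for $e\in[10]$, and all other blocks are unknown.

\begin{lemma}\label{lem:star}
Given an instance of \textsc{Six Equations}, we can compute in polynomial time a star matrix $A$ with $\Oh(m)$ rows and columns such that $\mr(A)\le8m$ if and only if the instance has a solution.
\end{lemma}
\begin{proof}
We first replace $X$ by an unknown matrix $Q\in\F^{8m\times2m}$, subject to ten conditions
\begin{equation}\label{eq:cond}
\Lambda_eQ-R_e=G_eH_eQ\quad\text{for some matrix }G_e\qquad(e\in[10]).
\end{equation}
The constant matrices are as follows, where $I=I_{4m}$.
\[\begin{array}{c|ccccc}
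 & e\in[6] & e=7 & e=8 & e=9 & e=10\\\hline
\Lambda_e & (A_e\ C_e) & (I\ 0) & (0\ I) & (I\ I) & \operatorname{diag}(E,E)\\
H_e & (E\ B_e) & (E\ 0) & (0\ E) & (E\ E) & 0\\
R_e & 0&0&0&0&I_{2m}
\end{array}\]
Split $Q$ into four blocks $Q_{11},Q_{12},Q_{21},Q_{22}\in\F^{4m\times m}$. Condition~10 says that $EQ_{11}=EQ_{22}=I_m$ and $EQ_{12}=EQ_{21}=0$. Given this, Conditions~7 and~8 say that $Q_{12}=Q_{21}=0$, and Condition~9 then says that $Q_{11}=Q_{22}$. So these four conditions hold exactly if $Q=\operatorname{diag}(X,X)$ with $EX=I_m$. For such $Q$, Condition $e\in[6]$ reads
\[(A_eX\ \ C_eX)=G_e\,(I_m\ \ B_eX).\]
This is equivalent to $(A_eX)(B_eX)=C_eX$. Hence~\eqref{eq:cond} is solvable if and only if the instance is.

\paragraph{Construction}
Let the columns of $N_e$ be a basis of $\ker H_e$, with $N_{10}=I_{8m}$. Define
\[A=\begin{pmatrix}
? & N_1 & N_2 & \cdots & N_{10}\\
R_1 & \Lambda_1N_1 & ? & \cdots & ?\\
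R_2 & ? & \Lambda_2N_2 & \cdots & ?\\
\vdots & \vdots & \vdots & \ddots & \vdots\\
R_{10} & ? & ? & \cdots & \Lambda_{10}N_{10}
\end{pmatrix}.\]
Every block has at most $8m$ rows and at most $8m$ columns.

\paragraph{Correctness}
Call the top left block $Q$. The top $8m$ rows are linearly independent because they contain $N_{10}$. So a completion has rank at most $8m$ exactly if all other rows are combinations of the top rows. Therefore $\mr(A)\le8m$ if and only if there are matrices $Q,P_1,\dots,P_{10}$ with
\[P_eQ=R_e\qquad\text{and}\qquad P_eN_e=\Lambda_eN_e\qquad\text{for all }e\in[10].\]
The second equation says that $\Lambda_e-P_e$ vanishes on $\ker H_e$, that is, $P_e=\Lambda_e-G_eH_e$ for some $G_e$. With this substitution, the first equation becomes~\eqref{eq:cond}.
\end{proof}

\subsection{Reduction to Tensor Rank: Proof of Theorems~\ref{thm:tensor} and~\ref{thm:reduction}}

Let $A$ be a partial matrix with row set $I$ and column set $J$. A \emph{realisation} of $A$ in $\F^d$ consists of a vector $o\in\F^d$, a linear form $\nu_i$ with $\nu_i(o)=1$ for each $i\in I$, and a subspace $V_j\subseteq\F^d$ for each $j\in J$. We require that $A_{ij}$ is known if and only if $\nu_i$ vanishes on $V_j$.

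\begin{lemma}\label{lem:realise}
Given $A$ and a realisation in $\F^d$, let $p=\sum_{j\in J}\dim V_j$ and $q=(d-1)|I|$. We can compute in polynomial time a tensor $T$ of format $d\times(|I|+p)\times(|J|+q)$ with
\[R(T)=p+q+\mr(A).\]
\end{lemma}
\begin{proof}
We view a tensor with $d$ slices as a matrix with entries in $\F^d$.

\paragraph{Construction}
For $(i,j)\in I\times J$, let $T_{ij}=A_{ij}\,o$ if $A_{ij}$ is known, and $T_{ij}=0$ otherwise. For each $j\in J$ and each vector $c$ in a basis of $V_j$, add a row whose only nonzero entry is $c$, in column $j$. For each $i\in I$ and each vector $c$ in a basis of $\ker\nu_i$, add a column whose only nonzero entry is $c$, in row $i$.

\paragraph{Correctness}
The $p$ new rows are linearly independent slices of rank one. By Lemma~\ref{lem:subst} we may remove them at cost $p$, in exchange for adding an arbitrary element of $V_j$ to each entry $(i,j)\in I\times J$. This leaves the new columns unchanged on the rows in $I$, so we can remove them in the same way at cost $q$. Thus $R(T)-p-q$ is the least rank of a tensor $S$ on $I\times J$ with
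\[S_{ij}\in T_{ij}+V_j+\ker\nu_i\qquad\text{for all }i,j.\]
If $A_{ij}$ is unknown, then $V_j+\ker\nu_i=\F^d$, and this is no restriction. If $A_{ij}$ is known, then $V_j\subseteq\ker\nu_i$, and the restriction is $\nu_i(S_{ij})=A_{ij}$.

For a completion $B$ of $A$, the tensor $S=o\otimes B$ is admissible and has the same rank as $B$. Conversely, let $S=\sum_{l=1}^tc_l\otimes a_l\otimes b_l$ be admissible. Then
\[B_{ij}=\nu_i(S_{ij})=\sum_{l=1}^t\big(\nu_i(c_l)\,a_l(i)\big)\cdot b_l(j)\]
defines a completion of $A$. In each summand the first factor depends only on $i$ and the second only on $j$, so $B$ has rank at most $t$.
\end{proof}

\begin{lemma}\label{lem:plane}
Every star matrix has a realisation in $\F^{d_\F}$.
\end{lemma}
\begin{proof}
Let $k=d_\F-2$ and fix distinct vectors $\lambda_1,\dots,\lambda_{10}\in\F^k$. Write the elements of $\F^{d_\F}$ as $(x,y,z)$ with $x,z\in\F$ and $y\in\F^k$. Let $o=(1,0,0)$. All rows of a block receive the same form, and all columns of a block receive the same subspace:
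\[\nu_0=x+z,\qquad\nu_e=x+\lambda_e^{\top}y,\qquad
V_0=\operatorname{span}\{(0,0,1)\},\qquad V_e=\ker\nu_0\cap\ker\nu_e\qquad(e\in[10]).\]
Every form takes the value $1$ on $o$. The forms $\nu_1,\dots,\nu_{10}$ vanish on $V_0$, and $\nu_0$ does not. For $e,e'\in[10]$, the form $\nu_{e'}$ vanishes on $V_e$ exactly if it is a linear combination of $\nu_0$ and $\nu_e$. Comparing the coefficients of $z$ and $x$ shows that it must then equal $\nu_e$, so $e'=e$. Finally, $\nu_0$ vanishes on $V_e$. This is the pattern of a star matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Lemmas~\ref{lem:pack} and~\ref{lem:six} give an equivalent instance of \textsc{Six Equations} with $m\le\sqrt M\cdot2^{\Oh(\log^{2/3}M)}$. Lemma~\ref{lem:star} turns it into a star matrix $A$ with $\Oh(m)$ rows and columns. Lemmas~\ref{lem:plane} and~\ref{lem:realise} yield a tensor $T$ with $d_\F$ slices and $R(T)=p+q+\mr(A)$, where $p,q=\Oh(m)$. We set $r=p+q+8m$ and pad the slices with zeros to make them square.
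\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor} and Corollary~\ref{cor:three}]
Consider a 3-CNF formula with $M$ clauses. Write a clause as $x_a=\tau_a\vee x_b=\tau_b\vee x_c=\tau_c$ with $\tau_a,\tau_b,\tau_c\in\{0,1\}$, and translate it into
\[(z_a-\tau_a)(z_b-\tau_b)(z_c-\tau_c)=0.\]
A satisfying assignment solves these equations. Conversely, from a solution over $\F$ we obtain a satisfying assignment by setting $x_a=1$ if $z_a=1$, and $x_a=0$ otherwise. With auxiliary unknowns, this is a system of order $1$ with $\Oh(M)$ equations.

Theorem~\ref{thm:reduction} now gives NP-hardness, with $n,r\le M^{1/2+o(1)}$. For $0<\eps<1$, an algorithm with running time $2^{\Oh(r^{2-\eps})}L^{\Oh(1)}$ or $2^{\Oh(n^{2-\eps})}L^{\Oh(1)}$ would decide the formula in time $2^{\Oh(M^{1-\eps/3})}$, contradicting SH.

Finally, auxiliary unknowns turn any system of polynomial equations into a system of order $1$, and $R(T)\le r$ is itself a system of polynomial equations. This proves the stated equivalence. A tensor with fewer than six slices can be padded with zero slices.
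\end{proof}

\section{SH-hardness of Binary Rank}\label{sec:binary}

The binary rank of $B$ is at most $r$ exactly if there are $r$ vectors with entries in $\{0,1\}$, called \emph{generators}, such that each column of $B$ is the sum of a subset of them. We reduce from a packing problem.

\Problem{Conflict Packing}
{A graph on $q$ \emph{channels}, whose edges are called \emph{conflicts}; a conflict-free set $H_i\subseteq[q]$ for each of $p\ge1$ \emph{bins}; a family of conflict-free subsets of $[q]$, called \emph{items}.}
{$p+q$}
{Can each item be assigned to a bin so that, for every bin $i$, the union of $H_i$ and its items is conflict-free?}

\begin{lemma}\label{lem:conflict}
\textsc{Conflict Packing} reduces in polynomial time to \textsc{Binary Rank} with $r=3p+q$.
\end{lemma}
\begin{proof}
For $S\subseteq[q]$, let $\overline S\in\{0,1\}^q$ be the indicator vector of the complement of $S$.

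\paragraph{Construction}
For $z\in\Z^{[p]\times\Z_3}$ and $y\in\Z^q$, let $\Phi(z,y)$ be the column vector with the following entries. It depends linearly on $(z,y)$.
\[\begin{array}{lll}
\text{row }\kappa_t: & \sum_iz_{i,t} & \text{for }t\in\Z_3,\\[2pt]
\text{row }\rho_{i,t}: & z_{i,t}+\sum_{i'\ne i}z_{i',t+1} & \text{for }i\in[p]\text{ and }t\in\Z_3,\\[2pt]
\text{row }j: & y_j & \text{for each channel }j,\\[2pt]
\text{row }\{j,j'\}: & y_j+y_{j'}-\sum_iz_{i,0} & \text{for each conflict }\{j,j'\}.
\end{array}\]
Let $u_i=e_{i,0}+e_{i,1}+e_{i,2}$. The vector $\Phi(u_i,y)$ has a $1$ in every row $\kappa_t$ and $\rho_{i',t}$, and it does not depend on $i$. The columns of $B$ are
\[c_j=\Phi(0,e_j),\qquad c_{i,0}=\Phi(e_{i,0},\overline{H_i}),\qquad
c_{i,t}=\Phi(e_{i,t},0)\ \ (t=1,2),\qquad c_S=\Phi(u_1,\overline S),\]
where $j$ ranges over channels, $i$ over bins and $S$ over items. Since the sets $H_i$ and $S$ are conflict-free, $B$ is a $0/1$ matrix.

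\paragraph{Packing $\to$ binary rank at most $r$}
Let $Z_i$ be the conflict-free union in bin $i$. Then $g_i=\Phi(e_{i,0},\overline{Z_i})$ is a $0/1$ vector. We take the $r$ generators $g_i$, $c_{i,1}$, $c_{i,2}$ and $c_j$. The remaining columns are
\[c_{i,0}=g_i+\sum_{j\in Z_i\setminus H_i}c_j\qquad\text{and}\qquad
c_S=g_i+c_{i,1}+c_{i,2}+\sum_{j\in Z_i\setminus S}c_j,\]
where in the second equation $i$ is the bin of $S$.

\paragraph{Binary rank at most $r$ $\to$ packing}
Fix at most $r$ generators and a representation of each column. A generator \emph{covers} a $1$-entry if it has a $1$ in that row and is used for that column. Two $1$-entries $(\rho,c)$ and $(\rho',c')$ \emph{clash} if $(\rho,c')$ or $(\rho',c)$ is a $0$-entry. As in the usual fooling set argument, no generator covers two entries that clash. We use the following facts.
\begin{itemize}
\item For $(i',t')\ne(i,t)$, column $c_{i',t'}$ has a $1$ in row $\rho_{i,t}$ only if $t'=t+1$.
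\item Column $c_{i',t'}$ has a $1$ in row $\kappa_t$ if and only if $t'=t$.
\item Column $c_j$ vanishes in all rows $\kappa_t$ and $\rho_{i,t}$, and in all rows $j'\ne j$.
\end{itemize}
Since $t'=t+1$ and $t=t'+1$ cannot both hold in $\Z_3$, the $r$ entries $(\rho_{i,t},c_{i,t})$ and $(j,c_j)$ clash pairwise. So there are exactly $r$ generators, and each covers exactly one of these entries. Call them $G_{i,t}$ and $D_j$ accordingly. The entry $(\kappa_t,c_{i,t})$ clashes with all of these entries except $(\rho_{i,t},c_{i,t})$, so it is also covered by $G_{i,t}$.

Thus $G_{i,t}$ has a $1$ in both $\rho_{i,t}$ and $\kappa_t$. Among the columns $c_{i',t'}$ and $c_j$, only $c_{i,t}$ can therefore use it. Moreover, $c_j$ cannot use $D_{j'}$ for $j'\neq j$. It follows that $D_j=c_j$, and that $G_{i,t}$ is $c_{i,t}$ minus a sum of distinct columns $c_j$. Hence $G_{i,t}=\Phi(e_{i,t},y_{i,t})$ for some integer vector $y_{i,t}$, and $y_{i,0}\le\overline{H_i}$.

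As $G_{i,0}$ is nonnegative in the channel rows, we have $y_{i,0}=\overline{Z_i}$ for some set $Z_i\supseteq H_i$. As it is nonnegative in the conflict rows, $Z_i$ is conflict-free. Now let $S$ be an item. Column $c_S$ has a $1$ in row $\kappa_0$, so it uses some generator $G_{i,0}$. The channel rows give $\overline{Z_i}\le\overline S$, that is, $S\subseteq Z_i$. We assign $S$ to bin $i$.
\end{proof}

\begin{lemma}\label{lem:grid}
Let $\ell\ge2$. Consider a CNF formula with variables $x_{ij}$ for $i,j\in[b]$, in which each clause involves at most $\ell$ columns $j$. Its satisfiability reduces in polynomial time to \textsc{Conflict Packing} with $p=2\ell b$ and $q=6\ell b$.
\end{lemma}
\begin{proof}
Create a copy $x^g_{ij}$ of each variable in each \emph{layer} $g\in\Z_\ell$. The clauses $x^g_{ij}=0\vee x^{g+1}_{ij}=1$ force all copies to agree. In each original clause, assign its columns to distinct layers and use the corresponding copies. The new formula is equivalent to the old one, and each clause involves at most one column in each layer.

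\paragraph{Construction}
There is a bin $(g,i,\tau)$ for every $g\in\Z_\ell$, $i\in[b]$ and $\tau\in\{0,1\}$. For every bin $v$, we create two conflicting channels $\mathrm{id}(v)$ and $\mathrm{ban}(v)$, and we set $H_v=\{\mathrm{id}(v)\}$. To \emph{address} an item to a set of bins, we add to it $\mathrm{ban}(v)$ for all other bins $v$. These channels cause a conflict exactly if an item is assigned to a bin to which it is not addressed.

For every layer $g$ and column $j$, we create two conflicting channels $\mathrm{lock}(g,j)$ and $\mathrm{port}(g,j)$. They are shared by all $b$ variables of that column in that layer. This makes $4\ell b+2\ell b$ channels in total. There are two kinds of items.
\begin{itemize}
\item The \emph{dummy item} of $x^g_{ij}$ is $\{\mathrm{lock}(g,j)\}$, addressed to the bins $(g,i,0)$ and $(g,i,1)$.
\item The \emph{clause item} of a clause consists of the channels $\mathrm{port}(g,j)$ and is addressed to the bins $(g,i,\tau)$, both taken over all literals $x^g_{ij}=\tau$ of the clause.
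\end{itemize}

\paragraph{Correctness}
The placements of the dummy items correspond to the truth assignments: we let $x^g_{ij}=\tau$ if its dummy item is in bin $(g,i,1-\tau)$. Under this correspondence, bin $(g,i,\tau)$ contains no lock of another layer, and it contains $\mathrm{lock}(g,j)$ exactly if $x^g_{ij}\ne\tau$.

Consider a clause with a literal $x^g_{ij}=\tau$. The only port of layer $g$ in its item is $\mathrm{port}(g,j)$. So the item fits into bin $(g,i,\tau)$ exactly if this literal is true. Ports do not conflict with each other, so the clause items can be placed independently. Hence a placement of the dummy items extends to a packing if and only if the corresponding assignment satisfies all clauses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Together, Lemmas~\ref{lem:grid} and~\ref{lem:conflict} give $r=12\ell b$.

For (a), place the $N$ variables of a 3-CNF formula in a grid with $b=\lceil\sqrt N\rceil$, and take $\ell=3$. Then $r=36\lceil\sqrt N\rceil$ and $L=N^{\Oh(1)}$. For $0<\eps<1$, the assumed algorithm would decide the formula in time $2^{\Oh(N^{1-\eps/2})}$, contradicting SH.

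For (b), assume $k\ge2$, let $b=\lceil\log n\rceil$, and name the vertices by strings in $\{0,1\}^b$. Column $j\le k$ of the grid holds the name of the $j$-th vertex of the clique. For all $j<j'\le k$ and every ordered pair of strings that are not the names of adjacent vertices, add a clause that forbids this pair in columns $j$ and $j'$. The formula has size $n^{\Oh(1)}$ and is satisfiable exactly if the graph has a $k$-clique. With $\ell=2$ we get $r=24\lceil\log n\rceil$, so the assumed algorithm runs in time $2^{o(\log^2n)}=n^{o(\log n)}$.
\end{proof}

\section{Conclusion and Future Work}

We showed that under SH the exponent $r^2$ is optimal for \textsc{Tensor Rank} and \textsc{Binary Rank}, up to a factor $r^{o(1)}$. For \textsc{Tensor Rank}, three slices suffice over all fields with at least $11$ elements.

Several questions remain. First, we do not exclude time $2^{o(r^2)}$ for \textsc{Tensor Rank}. Our reduction loses a factor $2^{\Oh(\log^{2/3}M)}$, and SH cannot detect factors of this size. Is there an analogue of Theorem~\ref{thm:binary}(b)? Second, we leave open whether three slices are hard over fields with at most nine elements, where we need four to six. Third, a tensor of format $n\times n\times n$ can have rank $\Theta(n^2)$, and exhaustive search then takes time $2^{\Oh(n^3)}$. For this format our result raises the lower bound on the exponent from $n^{1-o(1)}$ to $n^{2-o(1)}$, but the true exponent is unknown.

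\begin{thebibliography}{99}\small
\bibitem{Behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
\bibitem{Benes} V.~E. Bene\v{s}. Permutation groups, complexes, and rearrangeable connecting networks. \emph{Bell Syst. Tech. J.} 43, 1964.
\bibitem{BLM} Y.~Birk, N.~Linial, and R.~Meshulam. On the uniform-traffic capacity of single-hop interconnections employing shared directional multichannels. \emph{IEEE Trans. Inf. Theory} 39, 1993.
\bibitem{BDW} K.~Bringmann, A.~D\"urr, and K.~W\k{e}grzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling. arXiv:2603.12999, 2026.
\bibitem{CIK} L.~S. Chandran, D.~Issac, and A.~Karrenbauer. On the parameterized complexity of biclique cover and partition. In \emph{IPEC}, 2016.
\bibitem{Derksen} H.~Derksen. Matrix completion and tensor rank. \emph{Linear Multilinear Algebra} 64, 2016.
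\bibitem{Grigoriev} D.~Grigoriev. Multiplicative complexity of a pair of bilinear forms and of the polynomial multiplication. In \emph{MFCS}, 1978.
\bibitem{Hastad} J.~H{\aa}stad. Tensor rank is NP-complete. \emph{J. Algorithms} 11, 1990.
\bibitem{HL} C.~J. Hillar and L.-H. Lim. Most tensor problems are NP-hard. \emph{J. ACM} 60, 2013.
\bibitem{HK} J.~E. Hopcroft and L.~R. Kerr. On minimizing the number of multiplications necessary for matrix multiplication. \emph{SIAM J. Appl. Math.} 20, 1971.
\bibitem{JaJa} J.~JaJa. Optimal evaluation of pairs of bilinear forms. \emph{SIAM J. Comput.} 8, 1979.
\bibitem{JR} T.~Jiang and B.~Ravikumar. Minimal NFA problems are hard. \emph{SIAM J. Comput.} 22, 1993.
\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{OpenAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
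\bibitem{Parnas} M.~Parnas. Mathematical and computational perspectives on the Boolean and binary rank and their relation to the real rank. arXiv:2601.13900, 2026.
\bibitem{Renegar} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. \emph{J. Symb. Comput.} 13, 1992.
\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai} 18, 1978.
\bibitem{SS} M.~Schaefer and D.~\v{S}tefankovi\v{c}. The complexity of tensor rank. \emph{Theory Comput. Syst.} 62, 2018.
\bibitem{Shitov} Y.~Shitov. How hard is the tensor rank? arXiv:1611.01559, 2016.
\bibitem{SWZ} Z.~Song, D.~P. Woodruff, and P.~Zhong. Relative error tensor low rank approximation. In \emph{SODA}, 2019.
\bibitem{SH} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard problems. \emph{Math. Syst. Theory} 23, 1990.
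\bibitem{Strassen} V.~Strassen. Relative bilinear complexity and matrix multiplication. \emph{J. Reine Angew. Math.} 375/376, 1987.
\bibitem{Yang} J.~Yang. Fixed-parameter tractability of canonical polyadic decomposition over finite fields. Preprint, 2024.
\end{thebibliography}

\end{document}
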